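\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^{*}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Minimax Healthy Index \\ for Vocal Disorders in a Feature Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an index for separating normal from disordered voices whose error can be bounded for every
distribution of the features with finite variance. Like the healthy index of Matassini, Hegger, Kantz and Manfredi,
it is the logarithm of a ratio of two distances, but the distances come from a penalised least squares fit.
Let $V$ be the smallest error that can be guaranteed when the weights, centres of mass and covariance matrices of the
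two clusters are known exactly. With $p$ features and $n$ training subjects, and with none of these quantities known,
a randomised decision based on the new index has expected error at most
\[
V+\frac52\sqrt{\frac{V}{n+1}}+\frac{8p+12}{n+1}.
\]
A lower bound shows that no classifier improves on this in the worst case, apart from the constants in the last two
terms. The square-root term is free of the number of features, and no boundedness, kurtosis or conditioning
assumption is needed. The results are theoretical; no recordings are analysed.
\end{abstract}

\section*{Introduction}

The vocal folds are coupled nonlinear oscillators \cite{ishizaka}. When a lesion breaks their synchrony, nearly
periodic phonation gives way to subharmonics, tori or chaos \cite{herzel}. Matassini et al.\ \cite{mhkm} turned this
observation into a diagnostic method. They condensed each utterance into ten features, among them a dimension, an
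entropy, jitter and shimmer, and scored a new voice by the \emph{healthy index}
\be \label{eq:old}
\mathcal{H}=20\log_{10}\frac{d(\mbox{new},\ \mbox{healthy centre})}{d(\mbox{new},\ \mbox{sick centre})},
\ee
where each coordinate of the distance is divided by its standard deviation. The index separated their 17 healthy and
12 dysphonic speakers. Later studies, such as \cite{little}, obtained high accuracy on larger databases with other
nonlinear features. This evidence is empirical. Features of this kind are strongly correlated, their estimates can
have heavy tails, and the two clusters need not have the same spread. One would like to know which error the
geometry of the clusters can guarantee under such conditions, and how many subjects are needed to reach it.

For known centres and covariance matrices the question has a long history. The minimax probability machine of
Lanckriet et al.\ \cite{mpm} uses the inequality of Marshall and Olkin \cite{mo} to find the hyperplane with the best
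worst-case error. Frigyik and Gupta \cite{fg} bounded the worst-case Bayes error from both sides, and Nishiyama
\cite{nishiyama} found it exactly for one feature and equally likely classes. We call this worst-case Bayes error $V$.
For equally likely classes the guarantee of the minimax probability machine is $2V$.

Less is known when the geometry must be learned from $n$ subjects. The guarantees of order $n^{-1/2}$ in
\cite{honorio,cousins} concern the worst-case error of linear rules. The minimax risk classifiers of \cite{mrc} are
randomised, but their theory assumes a bounded feature map. Two general results need no such assumption.
The regression estimator of Forster and Warmuth \cite{fw} (see also \cite{mvz}) leads to a remainder $(p+1)/n$, but
with a leading term that can be almost $2V$ when the spreads differ. The optimal agnostic learner of Mathiasen, Qian
and Zhivotovskiy \cite{mqz}, applied to half-spaces, leads to the leading term $V$, but with a remainder of order
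$\sqrt{Vp/n}+p/n$.

We show that the optimal remainder is of order $\sqrt{V/n}+p/n$, and that it is attained by an index of the form
(\ref{eq:old}) computed by convex minimisation. The clinical motivation is that features can then be added at a much
smaller guaranteed cost: an error $V+\epsilon$ requires of the order of $V/\epsilon^2+p/\epsilon$ subjects, instead
of $pV/\epsilon^2+p/\epsilon$.

The analysis uses the leave-one-out principle of \cite{hlw}, the leverage scores of \cite{fw}, and the idea of
fitting the new point once with each label, as in \cite{smp}. The new step is an inequality (the Lemma below) that
lets the relative weight of the two clusters be learned along with the fit, without any control of fourth moments.

\section*{Geometric signal separation}

A subject is a pair $(X,Y)$ with law $P$. Here $X\in\R^p$ is the feature vector, and $Y=0$ for a healthy voice and
$Y=1$ for a sick one. Our only assumption on $P$ is $\E|X|^2<\infty$. Cluster $y$ has weight $\pi_y$, centre of mass
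$\bar x_y$ and covariance matrix $\Sigma_y$; we call these quantities the \emph{geometry} of $P$. The training set $T$
consists of $n$ independent subjects, and $N=n+1$. The error of a rule is the probability that it misclassifies a new
subject, averaged over $T$ and over any randomisation.\footnote{Suppose the two groups are recruited separately, with
$n_0$ and $n_1$ members. Toss $n=\min(n_0,n_1)$ fair coins, each time taking an unused subject from the group
indicated. This gives an independent sample with $\pi_0=\pi_1=1/2$, and the error is then the mean of the two class
error rates.}

Fix $\rho\geq0$. The case $\rho=0$ is the main one; a positive value is useful when there are many features.
For an affine function $g$ on $\R^p$ and a finite labelled set $S$, define the seminorms
\[
\|g\|_{P,y}^2=\E\left[g(X)^2\,\mathbf{1}\{Y=y\}\right]+\rho|\nabla g|^2,\qquad
\|g\|_{S,y}^2=\sum_{(x_j,y_j)\in S,\ y_j=y}g(x_j)^2+N\rho|\nabla g|^2 .
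\]
For $Q=P$ or $Q=S$, the \emph{overlap} of the two clusters is
\be \label{eq:V}
V(Q)=\inf_{f}\left(\|f\|_{Q,0}+\|1-f\|_{Q,1}\right)^2
=\inf_{f}\ \inf_{0<\lambda<1}\left(\frac{\|f\|_{Q,0}^2}{\lambda}+\frac{\|1-f\|_{Q,1}^2}{1-\lambda}\right),
\ee
where $f$ ranges over affine functions. Clearly $V(P)$ depends only on the geometry. The following proposition
explains its meaning. It combines the duality behind \cite{mpm} with the common atom used in \cite{fg}, and we
include the short proof for completeness.

\medskip\noindent{\bf Proposition.} {\it Let $\rho=0$, let $\pi_0,\pi_1>0$, and let $\Sigma_0,\Sigma_1$ be invertible.
Put $d_y(z)^2=(z-\bar x_y)^{\top}\Sigma_y^{-1}(z-\bar x_y)$. Then
\be \label{eq:Vgeom}
V(P)=\max_{z\in\R^p}\ \min_{y\in\{0,1\}}\ \frac{\pi_y}{1+d_y(z)^2}.
\ee
This number is the supremum of the Bayes error over all laws with the geometry of $P$. It is also the infimum, over
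randomised rules, of the largest error on those laws.}

\medskip\noindent{\it Proof.} For any $f$ and $\lambda$, the functions $c_0=f^2/\lambda$ and
$c_1=(1-f)^2/(1-\lambda)$ satisfy $c_0+c_1\geq1$, by the Cauchy--Schwarz inequality. The rule that answers `sick'
with probability $c_0/(c_0+c_1)$ therefore errs with probability at most $c_y(x)$ on a subject $(x,y)$. On every law
with the given geometry, its error is at most the last bracket in Eq.~(\ref{eq:V}).

Conversely, let $M_y=\E[(1,X)(1,X)^{\top}\mathbf{1}\{Y=y\}]$, which is positive definite. By Eq.~(\ref{eq:V}),
$\sqrt{V}$ is the infimal convolution of the norms defined by $M_0$ and $M_1$, evaluated at the first basis vector.
The dual of this norm is $u\mapsto\max_y(u^{\top}M_y^{-1}u)^{1/2}$. For $u=(1,z)$ one has
$u^{\top}M_y^{-1}u=(1+d_y(z)^2)/\pi_y$, and Eq.~(\ref{eq:Vgeom}) follows. Take the optimal $z$ and any $0<t<V$. Both
matrices $M_y-t\,uu^{\top}$ are positive definite, so each is the moment matrix of a multiple of a Gaussian measure.
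Adding an atom of mass $t$ at $z$ to both measures gives a law with the geometry of $P$ and Bayes error at least
$t$. \hfill$\Box$

\medskip
We now construct the index from the training set $T$ and the feature vector $x$ of the voice under test. It has the
following ingredients:

\begin{itemize}

\item {\bf Leverages:} Let $h_y\in(0,1]$ be the smallest number such that
\be \label{eq:lev}
g(x)^2\leq h_y\left(\|g\|_{T,y}^2+g(x)^2\right)\quad\mbox{for all affine }g .
\ee
This measures the distance of $x$ from the centre of mass of cluster $y$.\footnote{Suppose that cluster $y$ of $T$ has
$n_y\geq1$ members, mean $m_y$ and scatter matrix $C_y$, and that $C_y+N\rho I$ is invertible. Then
$h_y/(1-h_y)=1/n_y+(x-m_y)^{\top}(C_y+N\rho I)^{-1}(x-m_y)$.}

\item {\bf Stiffness:} Draw $U$ uniformly in $[0,1)$, independently of the data, and set
\be \label{eq:kappa}
\kappa=\kappa(T)=2^{\,U+\lceil z(T)-U\rceil},\qquad z(T)=\tfrac12\log_2\left(1+V(T)\right).
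\ee
This is $\sqrt{1+V(T)}$ rounded up to a randomly shifted dyadic grid. The rounding makes it unlikely that a single
subject changes $\kappa$.

\item {\bf Trial Fits:} The fit to a labelled set $S$ is the minimiser $(f,\lambda)$ of
\be \label{eq:fit}
\frac{\|f\|_{S,0}^2}{\lambda}+\frac{\|1-f\|_{S,1}^2}{1-\lambda}+\kappa\,\psi(\lambda),\qquad
\psi(\lambda)=\ln2+\lambda\ln\lambda+(1-\lambda)\ln(1-\lambda),
\ee
over affine $f$ and $0<\lambda<1$. Note that $0\leq\psi\leq\ln2$. Let $(f,\lambda)$ be the fit to $T$ with $(x,0)$
added, and let $(f',\mu)$ be the fit to $T$ with $(x,1)$ added.

\item {\bf Distances:} The distances of $x$ from the healthy and from the sick cluster are defined by
\be \label{eq:D}
D_0^2=\left(\lambda+\frac1\kappa\right)\left(\frac{f(x)}{\lambda}\right)^2+3h_0,\qquad
D_1^2=\left(1-\mu+\frac1\kappa\right)\left(\frac{1-f'(x)}{1-\mu}\right)^2+3h_1 .
\ee

\end{itemize}

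The {\bf minimax healthy index} is
\be \label{eq:new}
\Hs=20\log_{10}\frac{D_0}{D_1}.
\ee
As in Eq.~(\ref{eq:old}), negative values point to a healthy voice. The index is read as log-odds in decibels: the
rule answers `sick' with probability $q=D_0^2/(D_0^2+D_1^2)=1/(1+10^{-\Hs/10})$.

The fits are well defined. The objective (\ref{eq:fit}) is jointly convex, and for fixed $\lambda$ it is a weighted
least squares problem. After minimising over $f$, the first two terms give a finite convex function of $\lambda$, whose
slope is bounded above near $0$ and bounded below near $1$. Since $\psi$ is strictly convex, with slope $-\infty$ at $0$
and $+\infty$ at $1$, there is a unique minimising $\lambda\in(0,1)$. The values of $f$ at the points of $S$ are then
unique too. A fit thus amounts to a one-dimensional convex search over least squares problems.

We shall use the conditions for the minimum. Put $a=f/\lambda$, $b=(1-f)/(1-\lambda)$ and
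$\logit\lambda=\ln(\lambda/(1-\lambda))$. Differentiating (\ref{eq:fit}) in $f$ and in $\lambda$ gives
\be \label{eq:stat}
\langle a,g\rangle_{S,0}=\langle b,g\rangle_{S,1}\quad\mbox{for all affine }g,\qquad
\|a\|_{S,0}^2-\|b\|_{S,1}^2=\kappa\logit\lambda .
\ee

\section*{Theoretical results}

Define the effective number of parameters of cluster $y$ by
\[
r_y=1+\tr\left[\pi_y\Sigma_y(\pi_y\Sigma_y+\rho I)^{+}\right]\leq p+1,
\]
where $^{+}$ denotes the pseudo-inverse. For $\rho=0$ and $\pi_y>0$ it equals $1+\operatorname{rank}\Sigma_y$.

\medskip\noindent{\bf Theorem 1.} {\it For every law $P$ with $\E|X|^2<\infty$, every $n\geq1$ and every $\rho\geq0$,
the error of the rule based on $\Hs$ is at most}
\be \label{eq:main}
V(P)+\frac52\sqrt{\frac{V(P)}{N}}+\frac{4(1+r_0+r_1)}{N}.
\ee

The proof rests on a deterministic fact: no voice can be close to both clusters.

\medskip\noindent{\bf Lemma.} {\it For all $T$, $x$ and $\kappa>0$, one has $D_0^2+D_1^2\geq1$.}

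\medskip\noindent{\it Proof.} We may assume $h_0+h_1<1/3$. Put $\tau_y=h_y/(1-h_y)$, so that $0<\tau_y\leq3h_y/2$.
In this proof all seminorms and inner products refer to $T$. By Eq.~(\ref{eq:lev}),
\be \label{eq:tau}
g(x)^2\leq\tau_y\|g\|_y^2\quad\mbox{for all affine }g .
\ee
Let $a,b$ belong to the fit $(f,\lambda)$, and let $a'=f'/\mu$ and $b'=(1-f')/(1-\mu)$. Write
\[
s=a(x),\qquad t=b'(x),\qquad L=\lambda s^2+(1-\mu)t^2,\qquad \varepsilon=\frac{s^2+t^2}{\kappa}.
\]
Then $D_0^2+D_1^2=L+\varepsilon+3(h_0+h_1)$, so it is enough to show that
\be \label{eq:goal}
L\geq1-\varepsilon-2(\tau_0+\tau_1).
\ee

\emph{Step 1: comparison of the two fits.} Put $\alpha=a'-a$, $\beta=b'-b$, $\delta=\mu-\lambda$ and
$\omega=\logit\mu-\logit\lambda$. Note that $\omega\delta\geq0$. Subtracting the conditions (\ref{eq:stat}) for the two
trial fits gives
\begin{align}
\langle\alpha,g\rangle_0-\langle\beta,g\rangle_1&=(s+t)\,g(x), \label{eq:diff1}\\
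\langle\alpha,a+a'\rangle_0-\langle\beta,b+b'\rangle_1&=s^2+t^2+\kappa\omega . \label{eq:diff2}
\end{align}
Choose $g=f'-f=\mu a'-\lambda a=(1-\lambda)b-(1-\mu)b'$. Then
\[
2g-\delta(a+a')=(\lambda+\mu)\alpha,\qquad 2g-\delta(b+b')=-(2-\lambda-\mu)\beta .
\]
With $\xi=\mu\,\alpha(x)$ and $\zeta=-(1-\lambda)\beta(x)$ we also have $g(x)=\xi+\delta s=\zeta+\delta t$.
Twice Eq.~(\ref{eq:diff1}) minus $\delta$ times Eq.~(\ref{eq:diff2}) therefore reads
\be \label{eq:identity}
(\lambda+\mu)\|\alpha\|_0^2+(2-\lambda-\mu)\|\beta\|_1^2+\kappa\omega\delta=2s\xi+2t\zeta+\delta(s^2+t^2).
\ee
Evaluating the identities $\mu a'+(1-\mu)b'=1$ and $\lambda a+(1-\lambda)b=1$ at $x$ gives
\be \label{eq:ones}
\mu s+(1-\mu)t+\xi=1,\qquad \lambda s+(1-\lambda)t+\zeta=1 .
\ee
If $s=t=0$, then Eqs.~(\ref{eq:identity}) and (\ref{eq:tau}) force $\xi=0$, which contradicts Eq.~(\ref{eq:ones}).
Hence $L>0$ and $\varepsilon>0$.

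\emph{Step 2: the two fits are close at $x$.} Put $\Delta=\max(\delta,0)\,(s^2+t^2)$ and $K=L+\Delta$. Then
\be \label{eq:K}
\mu s^2+(1-\lambda)t^2=L+\delta(s^2+t^2)\leq K .
\ee
We claim that $\kappa\omega\delta\geq\Delta^2/(\varepsilon K)$. This is clear for $\delta\leq0$. For $\delta>0$, the
inequality $\ln u\geq1-1/u$ gives $\omega\geq\delta/(\mu(1-\lambda))$, and Eq.~(\ref{eq:K}) gives
$K\geq\mu(1-\lambda)(s^2+t^2)$. Therefore
\[
\frac{\Delta^2}{\varepsilon K}=\frac{\kappa\delta^2(s^2+t^2)}{K}\leq\frac{\kappa\delta^2}{\mu(1-\lambda)}
\leq\kappa\omega\delta .
\]
Now use this claim, Eq.~(\ref{eq:tau}), and the bounds $\lambda+\mu\geq\mu$ and $2-\lambda-\mu\geq1-\lambda$ in
Eq.~(\ref{eq:identity}). We obtain
\[
W:=\frac{\xi^2}{\mu\tau_0}+\frac{\zeta^2}{(1-\lambda)\tau_1}+\frac{\Delta^2}{\varepsilon K}
\leq2s\xi+2t\zeta+\Delta .
\]
By the Cauchy--Schwarz inequality, the right-hand side is at most
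$\sqrt{W}\,\big(4\tau_0\mu s^2+4\tau_1(1-\lambda)t^2+\varepsilon K\big)^{1/2}$. Let $\tau_+$ and $\tau_-$ be the larger
and the smaller of $\tau_0,\tau_1$. With Eq.~(\ref{eq:K}) we conclude that
\be \label{eq:W}
W\leq K(4\tau_++\varepsilon).
\ee

\emph{Step 3: conclusion.} By convexity of the square,
\[
\mu s+(1-\mu)t\leq\sqrt{L+\delta s^2}\leq\sqrt K,\qquad \lambda s+(1-\lambda)t\leq\sqrt{L+\delta t^2}\leq\sqrt K .
\]
Put $m=\max(K^{-1/2}-1,0)$ and $\eta=\Delta/K\in[0,1)$. By Eq.~(\ref{eq:ones}), both $|\xi|$ and $|\zeta|$ are at least
$m\sqrt K$. Hence $W\geq K(m^2/\tau_-+\eta^2/\varepsilon)$. The Cauchy--Schwarz inequality and Eq.~(\ref{eq:W}) give
\[
2m+\eta\leq\sqrt{4\tau_-+\varepsilon}\,\sqrt{\frac{m^2}{\tau_-}+\frac{\eta^2}{\varepsilon}}
\leq\sqrt{(4\tau_0+\varepsilon)(4\tau_1+\varepsilon)}\leq2(\tau_0+\tau_1)+\varepsilon .
\]
Finally $K\geq(1+m)^{-2}\geq1-2m$, so $L=K(1-\eta)\geq1-2m-\eta$. This proves Eq.~(\ref{eq:goal}). \hfill$\Box$

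\medskip\noindent{\it Proof of Theorem 1.} By the Lemma, $q\leq D_0^2$ and $1-q\leq D_1^2$. So the probability of an error
on a subject $(x,y)$ is at most $D_y^2$.

Let $S$ consist of $N$ independent subjects $(x_i,y_i)$, and let $S_i$ be $S$ without subject $i$. Let $e_i$ be the
probability that the rule trained on $S_i$ misclassifies subject $i$, given $S$ and $U$. By exchangeability, the error
of the rule is $N^{-1}\E\sum_ie_i$. Let $\ell_i$ be the leverage $h_{y_i}$ of $x_i$ with respect to $S_i$. It is the
smallest number such that
\be \label{eq:li}
g(x_i)^2\leq\ell_i\|g\|_{S,y_i}^2\quad\mbox{for all affine }g .
\ee

\emph{Step 1: reduction to a single fit.} Put $\kappa=\kappa(S)$. Let $(f,\lambda)$ be the fit to $S$ with this
stiffness, with $a$ and $b$ as in Eq.~(\ref{eq:stat}). Define
\[
\gamma_i=\begin{cases}(\lambda+1/\kappa)\,a(x_i)^2+3\ell_i&\mbox{if }y_i=0,\\
(1-\lambda+1/\kappa)\,b(x_i)^2+3\ell_i&\mbox{if }y_i=1.\end{cases}
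\]
If $\kappa(S_i)=\kappa$, the trial fit with the true label of subject $i$ is the fit to $S$, and so $e_i\leq\gamma_i$.
If $\ell_i\geq1/3$, then $e_i\leq1\leq\gamma_i$ in any case. Thus
\be \label{eq:ei}
e_i\leq\gamma_i+\mathbf{1}\{\kappa(S_i)\neq\kappa(S),\ \ell_i<1/3\}.
\ee
By Eq.~(\ref{eq:li}), removing subject $i$ multiplies the squared seminorm of its cluster by a factor between
$1-\ell_i$ and $1$. Hence $(1-\ell_i)V(S)\leq V(S_i)\leq V(S)$. For $\ell_i<1/3$, Eq.~(\ref{eq:kappa}) then gives
\be \label{eq:round}
\Pr\nolimits_U\{\kappa(S_i)\neq\kappa(S)\}\leq z(S)-z(S_i)\leq-\tfrac12\log_2(1-\ell_i)
\leq\tfrac32\log_2\!\left(\tfrac32\right)\ell_i\leq\ell_i .
\ee

\emph{Step 2: summation.} Put $A=\|a\|_{S,0}^2$, $B=\|b\|_{S,1}^2$ and $G=\lambda A+(1-\lambda)B$. Since $(f,\lambda)$
minimises (\ref{eq:fit}) and $0\leq\psi\leq\ln2$, we have $G\leq V(S)+\kappa\ln2$. By Eq.~(\ref{eq:stat}),
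\[
A+B-2G=(1-2\lambda)(A-B)=\kappa(1-2\lambda)\logit\lambda\leq0 .
\]
It follows that
\[
\sum_i\gamma_i\leq G+\frac{A+B}{\kappa}+3\sum_i\ell_i
\leq V(S)+\frac{2V(S)}{\kappa}+\kappa\ln2+2\ln2+3\sum_i\ell_i .
\]
Given $S$, the variable $\log_2\kappa-z(S)$ is uniform in $[0,1)$. Therefore
\[
\E_U\,\kappa=\frac{\sqrt{1+V(S)}}{\ln2},\qquad \E_U\,\frac1\kappa=\frac{1}{2\ln2\,\sqrt{1+V(S)}} .
\]
Combine this with Eqs.~(\ref{eq:ei}) and (\ref{eq:round}), and use $1+1/\ln2<2.45$ and $2\ln2<1.39$:
\begin{align}
\E_U\sum_ie_i&\leq V(S)+\left(1+\frac1{\ln2}\right)\sqrt{1+V(S)}+2\ln2+4\sum_i\ell_i \nonumber\\
&\leq V(S)+\frac52\sqrt{V(S)}+4+4\sum_i\ell_i . \label{eq:loo}
\end{align}

\emph{Step 3: average over the sample.} For fixed $g$ one has $\E\|g\|_{S,y}^2=N\|g\|_{P,y}^2$. Fixing $f$ and
$\lambda$ in Eq.~(\ref{eq:V}) shows that $\E V(S)\leq NV(P)$, and hence $\E\sqrt{V(S)}\leq\sqrt{NV(P)}$.

Suppose that cluster $y$ of $S$ has $N_y\geq1$ members, mean $m_y$ and scatter matrix $C_y$. Then
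$\|g\|_{S,y}^2=N_y\,g(m_y)^2+\nabla g^{\top}(C_y+N\rho I)\nabla g$. For its members this gives
$\ell_i=1/N_y+(x_i-m_y)^{\top}(C_y+N\rho I)^{+}(x_i-m_y)$, and so
\[
\sum_{i:\,y_i=y}\ell_i=1+\tr\left[C_y(C_y+N\rho I)^{+}\right].
\]
For $\rho=0$ the trace equals $\operatorname{rank}C_y$, which is almost surely at most $\operatorname{rank}\Sigma_y$.
For $\rho>0$ it equals $p-N\rho\tr(C_y+N\rho I)^{-1}$, a concave increasing function of $C_y$. Moreover
$\E C_y\preceq N\pi_y\Sigma_y$, because the scatter about $m_y$ is at most the scatter about $\bar x_y$. In both cases,
using Jensen's inequality in the second, $\E\sum_i\ell_i\leq r_0+r_1$. Taking expectations in Eq.~(\ref{eq:loo}) and
dividing by $N$ gives (\ref{eq:main}). \hfill$\Box$

\medskip
The proof uses only $1-D_1^2\leq q\leq D_0^2$. The bound therefore survives if one answers `healthy' outright when
$D_1\geq\max(1,D_0)$, and `sick' outright when $D_0>\max(1,D_1)$. If the sign of $\Hs$ is used for every voice, the
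bound is at most doubled.

The next result shows that all three terms of (\ref{eq:main}) are needed. Its proof is the usual argument with a
hypercube of alternatives, as in \cite{dl}. The square-root term comes from a single ambiguous point.

\medskip\noindent{\bf Theorem 2.} {\it Let $\rho=0$, $0\leq v\leq1/4$ and $N\geq4p$. For every classification rule,
randomised or not, there is a law $P$ with finite support in $\R^p\times\{0,1\}$ and $V(P)\leq v$ on which the error
is at least}
\be \label{eq:lower}
v+\frac16\sqrt{\frac vN}+\frac{p-1}{6N}+\frac1{32N}.
\ee

\medskip\noindent{\it Proof.} Take affinely independent points $z_0,\dots,z_p$. Put $\theta=(8N)^{-1/2}$ and
\[
w=(\sqrt v+\theta)^2-v=\sqrt{\frac{v}{2N}}+\frac1{8N}.
\]
For $\sigma\in\{0,1\}^p$ define $P_\sigma$ as follows. The point $z_1$ carries mass $v+w$ with label $\sigma_1$, and
mass $v$ with the other label. For $2\leq j\leq p$, the point $z_j$ carries mass $1/N$ with label $\sigma_j$. The
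remaining mass sits at $z_0$ with label $0$; it is positive because $2v\leq1/2$, $w<1/4$ and $(p-1)/N<1/4$.

Consider the affine function with $f(z_0)=0$ and $f(z_j)=\sigma_j$ for $j\geq1$. One of the two seminorms in
Eq.~(\ref{eq:V}) vanishes and the other equals $\sqrt v$. Hence $V(P_\sigma)\leq v$.

Now draw $\sigma$ uniformly. The error made at $z_1$ is $v+wu$, where $u$ is the probability that the answer there
differs from $\sigma_1$. Two laws that differ only in $\sigma_1$ have Hellinger affinity
$1-(\sqrt{v+w}-\sqrt v)^2=1-\theta^2$. The total variation distance between their $n$-fold products is therefore at
most $\sqrt{1-(1-\theta^2)^{2n}}\leq\sqrt{2n\theta^2}\leq1/2$. So the average of $u$ is at least $1/4$.

Each $z_j$ with $j\geq2$ is missing from the training set with probability $(1-1/N)^{N-1}\geq1/e$. In that case its
label is independent of the data, and the answer there is wrong with probability $1/2$. The error averaged over
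$\sigma$ is thus at least $v+w/4+(p-1)/(2eN)$. Since $4\sqrt2<6$ and $2e<6$, this is at least (\ref{eq:lower}).
\hfill$\Box$

\medskip
In the range of Theorem 2, the smallest error that can be guaranteed over all laws with overlap at most $v$ is
therefore
\be \label{eq:minimax}
v+\Theta\left(\sqrt{\frac vn}+\frac pn\right),
\ee
with absolute constants. The index $\Hs$ attains it for all $v$ at once, without knowing $v$.

In order to measure the gain, we compare Theorem 1 (with $\rho=0$) with four earlier methods:

\begin{itemize}

\item {\bf The Original Healthy Index:} Let $Y$ be a fair label, let $Z$ be an independent standard normal variable,
and take two redundant features $X=(Z+\eta Y,\,Z)$ with $\eta>0$. The function $f=(x_1-x_2)/\eta$ shows that $V=0$, and
$r_0=r_1=2$. The new rule has error at most $20/N$ for every $\eta$.

Now fix $n$, condition on a training set containing both labels, and let $\eta\to0$. Under either label,
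$\mathcal H$ converges to $20\log_{10}(|Z-\bar z_0|/|Z-\bar z_1|)$, where $\bar z_0,\bar z_1$ are the training means of
$Z$. This limit has a continuous law, so both distribution functions of $\mathcal H$ converge uniformly to the same
function. The error of $\mathcal H$ thus tends to $1/2$, whatever threshold is chosen from the training set.

\item {\bf Hyperplanes from the Exact Geometry:} Take $p=1$ and equal weights. Let a healthy voice have $X=-1$ with
probability $1-u$ and $X=\eta$ with probability $u$, where $\eta>0$ and $u(1+\eta)<1$. Let the sick cluster be its mirror
image. By symmetry, the sign of $\mathcal H$, Fisher's discriminant and the minimax probability machine all cut at $0$
when given the exact moments, and they have error $u$. The function $f=(1+x)/2$ shows that $V\leq u(1+\eta)^2/2$. For
small $\eta$ and large $n$, the new rule has at most about half their error.

\item {\bf Distribution-Free Least Squares:} For labels bounded by $M$ and $d$ parameters, the estimator of \cite{fw}
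has expected squared error within $2M^2d/n$ of the best linear predictor. Apply it to the labels $Y-1/2$, and use the
rule in the proof of the Proposition with $\lambda=1/2$. The error is at most $V_{1/2}+(p+1)/n$, where
$V_{1/2}=2\inf_f\E(f(X)-Y)^2$ lies between $V$ and $2V$. This bound is better than (\ref{eq:main}) when $V_{1/2}=V$, but
its leading term is not optimal in general. With equal weights, a healthy cluster concentrated at $0$ and a sick one
with mean $1$ and variance $\sigma^2$, one finds $V=\sigma^2/(2+2\sigma^2)$ and $V_{1/2}=\sigma^2/(1+2\sigma^2)$. The
ratio tends to $2$ as $\sigma\to0$.

\item {\bf Agnostic Learning of Half-Spaces:} Let $L^*$ be the error of the best half-space. The learner of \cite{mqz}
has expected error $L^*+O(\sqrt{L^*p/n}+p/n)$, and $L^*\leq V$.\footnote{Clip $f$ to $[0,1]$ in the rule used to prove
the Proposition. The error bound is unchanged. The probability of answering `sick' becomes monotone in $f$, so the rule
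is a mixture of half-space rules.} In terms of the geometry this gives $V+O(\sqrt{Vp/n}+p/n)$, and Theorem 1 removes the
factor $\sqrt p$. For an individual law $L^*$ may be much smaller than $V$, so Theorem 1 does not replace that result.

\end{itemize}

Theorem 1 also quantifies the trade-off between redundancy and robustness raised in \cite{mhkm}. For $\rho=0$ the index
is unchanged by invertible affine transformations of the features. Adding a feature never increases $V$, and it
increases the last term of (\ref{eq:main}) by at most $8/N$. A feature that is an affine function of the others costs
nothing. For $\rho>0$, the overlap is that of the clusters with covariances $\Sigma_y+(\rho/\pi_y)I$, and principal
components with $\pi_y$ times their variance well below $\rho$ contribute little to $r_y$. The bound can then be useful
even when $p>n$.

\section*{Conclusions}

Geometric signal separation describes healthy and sick voices as two clusters in a feature space. The overlap $V$ is
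the best error that the weights, centres and covariances of these clusters can guarantee. We have determined, up to
absolute constants, the additional error caused by learning them from $n$ subjects: it is $\sqrt{V/n}+p/n$. A ratio of
two distances attains this rate for every distribution of the features with finite variance, and it has no parameter
to tune.

The result has limits. It bounds the error on average over training sets, and not with high probability. It is optimal
in the worst case, while for special clusters, such as well separated Gaussian ones, errors far below $V$ are possible.
The constants in Theorems 1 and 2 do not match, and the upper bound says nothing at the size of the study in
\cite{mhkm}, which had 29 healthy and dysphonic subjects and ten features. For ten features it becomes informative
with hundreds to thousands of speakers. The behaviour of $\Hs$ on clinical recordings, including its use for following
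patients after surgery, remains to be tested.

\end{document}
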